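# Random transpositions on derangements: cutoff, limit profile and the optimal comparison constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Smith compared the random transposition walk on derangements with the walk on all permutations. He obtained the comparison constant $22(e+1)+o(1)$ and the mixing bound $O(n\log^2 n)$. We show that the optimal comparison constant tends to $1/(e-1)$. We also show that the lazy walk has cutoff at $n\log n$, with an explicit Poisson profile from every starting state. Cutoff and the asymptotics of the spectral gap extend to every pattern of forbidden positions with $o(n)$ entries in each row and column. The mixing time remains $\Theta(n\log n)$ when a small constant fraction of each row and column is forbidden.

## 1. Introduction

Let $F\subset[n]\times[n]$ have at most $\Delta$ cells in each row and each column, where $\Delta\ge1$. Put
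$$\Omega=\{\sigma\in S_n:(i,\sigma(i))\notin F\text{ for all }i\},$$
and let $\pi$ be uniform on $\Omega$. Let $T_{ij}\sigma=\sigma\circ(i\,j)$ if this permutation lies in $\Omega$, and $T_{ij}\sigma=\sigma$ otherwise. The lazy restricted transposition walk, or switch chain [DGH], has kernel
$$Q=\frac12\,\mathrm{Id}+\frac1{n(n-1)}\sum_{i<j}T_{ij}.$$
Its Dirichlet form is $\mathcal E_Q(f,g)=\langle f,(\mathrm{Id}-Q)g\rangle_\pi$. When $F=\emptyset$ we write $K,\mu$ for $Q,\pi$. When $F$ is the diagonal, $\Omega$ is the set $D_n$ of derangements.

### Previous results

The main theorem of Smith [Sm] says that every $f:D_n\to\mathbb R$ has an extension $\hat f$ to $S_n$ with
$$\mathcal E_K(\hat f,\hat f)\le(22(e+1)+o(1))\,\mathcal E_Q(f,f).$$
He deduced a spectral gap of order $1/n$ and a mixing time $O(n\log^2n)$. I know of no later improvement for this chain. Restricted transpositions on derangements are studied numerically in [Me].

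For general $F$, Kang and Legrand-Duchesne [KL] proved polynomial mixing whenever $\Delta<n/3$. For structured restrictions, Blumberg [Bl] proved chi-squared cutoff for certain one-sided patterns, and Dyer, Jerrum and Müller [DJM] proved polynomial mixing for monotone patterns. For the related switch chains on graphs with prescribed bounded degrees, Tikhomirov and Youssef [TY] and Robertson [Ro] obtained $O(n\log n)$ bounds, without sharp constants.

For $F=\emptyset$, cutoff is due to Diaconis and Shahshahani [DS] and the limit profile to Teyssier [Te]. The modified log-Sobolev inequality in that case is in [GQ, Go, BT].

### New results

**Theorem 1.** For derangements, let $A_n$ be the least constant such that every $f:D_n\to\mathbb R$ has an extension with $\mathcal E_K(\hat f,\hat f)\le A_n\mathcal E_Q(f,f)$. Then
$$A_n\longrightarrow\frac1{e-1}.$$

**Theorem 2.** There are absolute constants $\delta_0>0$ and $C$ such that the following hold for every $F$ with $\Delta\le\delta_0n$.

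(a) $\operatorname{Ent}_\pi f\le Cn\,\mathcal E_Q(f,\log f)$ for all $f>0$.

(b) $\displaystyle\frac1n\Big(1-\frac C{\log(n/\Delta)}\Big)\le\operatorname{gap}(Q)\le\frac1{n-2}$.

(c) For fixed $\varepsilon\in(0,1)$, the total variation mixing time satisfies
$$n\log n-O_\varepsilon(n)\le t_{\rm mix}(\varepsilon)\le\Big(1+\frac C{\log(n/\Delta)}+o(1)\Big)n\log n .$$

In particular, if $\Delta=o(n)$, then $\operatorname{gap}(Q)\sim1/n$ and there is cutoff at $n\log n$.

**Theorem 3.** There is an absolute constant $C$ with the following property. If $\Delta\le n\exp(-C\sqrt{\log n})$, then for each $c\in\mathbb R$, uniformly in $F$ and in $\sigma_0\in\Omega$,
$$\big\|Q^{\lfloor n\log n+cn\rfloor}(\sigma_0,\cdot)-\pi\big\|_{\rm TV}\longrightarrow\big\|\mathrm{Poi}(1+e^{-c})-\mathrm{Poi}(1)\big\|_{\rm TV}.$$
This covers derangements, and all $\Delta\le n^{1-\alpha}$ with $\alpha>0$ fixed.

The cutoff time is $n\log n$ rather than $\frac12n\log n$ because $Q$ is lazy. The constant $\delta_0$ is small, so Theorem 2 does not cover the whole range of [KL].

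### Method

We expose the rows in random order, a form of the martingale method of Lee and Yau [LY] and of [GQ, Go]. Defant [De] also uses random exposure to prove a cutoff. The basic estimate loses a factor of two, because a transposition refreshes two rows at once. Our main technical result, Proposition 7(b), recovers this factor for measures whose density is at most $e^{o(n)}$.

For the profile we apply that inequality conditionally on the set of untouched rows. The role of this set in the unrestricted walk is classical; see [JS] for a sharp form. The proof of Theorem 1 combines the sharp gap with a damped version of Smith's extension.

Throughout, $C$ denotes an absolute constant that may change from line to line.

## 2. Boards and entropy

Put $\Phi(s)=s\log s-s+1$ and $\iota(x,y)=y\Phi(x/y)\ge0$, with $\iota(0,0)=0$. For nonnegative vectors put $I(\alpha\|\beta)=\sum_z\iota(\alpha_z,\beta_z)$. For probability vectors this is the relative entropy. We use Pinsker's inequality, the log-sum inequality (merging coordinates does not increase $I$), and
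$$\iota(x,y)\ge x\log s-y(s-1)\qquad(s>0),\tag{1}$$
$$\iota(x,y)\ge\frac{(x-y)^2}{2\max(x,y)}.\tag{2}$$

A *board* of size $m$ is an $m\times m$ array of allowed and forbidden cells. A *matching* is a bijection from rows to columns that uses only allowed cells. We identify it with its set of cells. On any board, $\Omega$ denotes the set of matchings and $\pi$ its uniform law.

A board is *$\rho$-sparse* if $\rho m\ge1$ and each row and column has at most $\rho m$ forbidden cells. We always assume $\rho\le\rho_0$, a sufficiently small absolute constant.

Let $a=(i,k)$ and $b=(j,l)$ be allowed cells, and put $T(a,b)=((i,l),(j,k))$. The ordered pair $(a,b)$ is *compatible* if $i\ne j$ and $k\ne l$. It is *switchable* if $a=b$, or if it is compatible and both cells of $T(a,b)$ are allowed. The map $T$ is an involution on switchable pairs.

For a probability measure $P$ on $\Omega$, put
$$p_a=P(a\in\sigma),\qquad q(a,b)=P(a,b\in\sigma).$$
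Let $W$ be the restriction of $q$ to switchable pairs, and let $W'=W\circ T$. Both are symmetric in $(a,b)$. Their marginals are
$$x_a:=\sum_bW(a,b)=p_a(m-c_a),\qquad y_a:=\sum_bW'(a,b)=1-\beta_a.\tag{3}$$
Here $c_a$ is the expected number of cells of $\sigma$ not switchable with $a$, given $a\in\sigma$. For $a=(i,k)$, $\beta_a$ is the probability that $(\sigma^{-1}(k),\sigma(i))$ is forbidden. On a $\rho$-sparse board, each cell of a matching is switchable with all but at most $2\rho m$ of its cells. Thus $c_a\le2\rho m$.

For $P=\pi$ we write $\pi_a,\bar q,\bar c_a,\bar\beta_a$. In this case $W=W'$, so
$$z_a:=\pi_a(m-\bar c_a)=1-\bar\beta_a.\tag{4}$$

Let $P^a$ be the law $P$ conditioned on $a\in\sigma$, viewed on the board with the row and column of $a$ deleted. Write $p^a_b$ for its cell probabilities, with $p^a_b=0$ if $(a,b)$ is not compatible. Define $\pi^a_b$ in the same way.

**Lemma 4.** On a $\rho$-sparse board, $\Omega$ is nonempty and is connected by the moves $T_{ij}$. For allowed $a$ and compatible $(a,b)$,
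$$\pi_a=\frac{1+O(\rho)}m,\qquad\pi^a_b=\frac{1+O(\rho)}m,\qquad\bar\beta_a=O(\rho).$$
Moreover, $|\Omega|\ge e^{-4\rho m}m!$.

*Proof.* Hall's theorem gives $\Omega\ne\emptyset$. By (4), $\pi_a\le2/m$. Deleting a row and a column leaves a $2\rho$-sparse board, so $\bar q\le C/m^2$ on compatible pairs. There are at most $\rho m^2$ forbidden cells, so $\bar\beta_a\le C\rho$. Now (4) gives the estimate for $\pi_a$. Applying it to the smaller board gives the estimate for $\pi^a_b$.

To bound $|\Omega|$, forbid the cells one at a time. Each step multiplies the number of matchings by at least $1-2/m\ge e^{-4/m}$.

For connectivity, take matchings $\sigma\ne\tau$. If $\sigma^{-1}\tau$ has a 2-cycle, one move increases the number of rows on which they agree. Otherwise there are distinct rows $i_1,i_2,i_3$ of disagreement with $\tau(i_1)=\sigma(i_2)$ and $\tau(i_2)=\sigma(i_3)$. Since $4\rho m+3<m$, there is another row $j$ such that $(j,\sigma(i_1))$ and the three cells $(i_r,\sigma(j))$ are allowed. Apply $T_{i_1j}$, $T_{i_1i_2}$, $T_{i_2i_3}$ in that order. This creates two agreements and destroys at most one. ∎

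In Sections 3 and 4, $P$ has full support on $\Omega$. Define
$$h(P)=I(P\|\pi),\qquad R(P)=\frac1{m(m-1)}\sum_{i\ne j}I(P\|P\circ T_{ij}),$$
$$d(P)=\frac1m\sum_a\iota(p_a,\pi_a),\qquad d'(P)=\frac1m\sum_ap_a\,d(P^a).$$
Thus $d$ is the average relative entropy of one row, and $d'$ is that of a second row given the first. Note that $R(f\pi)=2\mathcal E_Q(f,\log f)$.

## 3. The local inequality

**Proposition 5.** On a $\rho$-sparse board of size $m$, put $\eta=1/\log(1/\rho)$.

(a) $R\ge d-C\eta(d+d')$.

(b) If $\rho^2m\ge1$ and $P\le e^{\rho m}\pi$, then $R\ge2d-C\eta(d+d')-Cm^{-2}$.

(c) If the board and a mean-zero function $\varphi$ are fixed and $P=(1+\epsilon\varphi)\pi$, then $R\ge4d-C\eta(d+d')-o(\epsilon^2)$ as $\epsilon\to0$.

Put $f_a=p_a/\pi_a$, $d_a=d(P^a)$ and $Z=m^2(d+d')$. Lemma 4 and the chain rule give
$$\sum_a\Phi(f_a)\le2Z,\qquad m\sum_ap_ad_a\le Z,\qquad\sum_{\rm compatible}\iota(q,\bar q)=m(m-1)(d+d')\le Z.\tag{5}$$
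In $I(P\|P\circ T_{ij})$, group the matchings by $(\sigma(i),\sigma(j))$. The log-sum inequality gives
$$m^2R\ge I(W\|W').\tag{6}$$

**Lemma 6.** $\displaystyle\Lambda:=\sum_a\big[x_a\log f_a-y_a(f_a-1)\big]\ge m^2d-C\eta Z$.

*Proof.* By (3) and (4),
$$\Lambda=\sum_az_a\Phi(f_a)+\sum_ap_a(\bar c_a-c_a)\log f_a+\sum_a(\beta_a-\bar\beta_a)(f_a-1).$$
The first sum is at least $(1-2\rho)m^2d$. In the other two sums, each term with $f_a>2$ is at least $-C\rho\,\Phi(f_a)$. It remains to treat the terms with $f_a\le2$.

The number $c_a$ is the sum of $p^a_b$ over a fixed set of cells $b$. Hence $\iota(c_a,\bar c_a)\le md_a$, and (2) gives $|c_a-\bar c_a|\le2m\sqrt{\rho d_a}$. Since $s\log^2s\le C\Phi(s)$ on $(0,2]$,
$$p_a|c_a-\bar c_a|\,|\log f_a|\le\sqrt\rho\,mp_a(\log^2f_a+d_a)\le C\sqrt\rho\,\big(\Phi(f_a)+mp_ad_a\big).$$
By (5), these terms total at most $C\sqrt\rho\,Z$.

For the third sum, put $u=f_a-1\in[-1,1]$ and $\lambda=\log(1/\rho)$. Apply (1) with $s=e^{-\lambda u}$, and use $e^{-\lambda u}-1+\lambda u\le e^\lambda u^2$. This gives
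$$-\lambda u(\beta_a-\bar\beta_a)\le\iota(\beta_a,\bar\beta_a)+\bar\beta_ae^\lambda u^2\le\iota(\beta_a,\bar\beta_a)+C\Phi(f_a).$$
For $a=(i,k)$, the number $\beta_a$ is the sum of $q((i,l),(j,k))$ over the compatible pairs with $(j,l)$ forbidden. These families of ordered pairs are disjoint for different $a$. So $\sum_a\iota(\beta_a,\bar\beta_a)\le Z$ by (5), and the terms in question total at least $-CZ/\lambda$. ∎

**Proof of Proposition 5(a).** By (6), the log-sum inequality and (1), we have $m^2R\ge I(x\|y)\ge\Lambda$. ∎

**Proof of Proposition 5(c).** Put $u_a=f_a-1=O(\epsilon)$, and set $u=0$ on forbidden cells. Let $U(a,b)=u_a+u_b$ and $s=U-U\circ T$. Then
$$\sum Ws=-\sum W's=2\sum_a(x_a-y_a)u_a.$$
Apply (1) with the value $e^{s}$ at each pair:
$$I(W\|W')\ge4\sum_a(x_a-y_a)u_a-\frac12\sum_{\rm switchable}\bar q\,s^2+O(\epsilon^3).$$
Every real $m\times m$ matrix satisfies
$$\sum_{i,j,k,l}(u_{ik}+u_{jl}-u_{il}-u_{jk})^2\le4m^2\sum_{i,k}u_{ik}^2.$$
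Indeed, equality holds when all row and column sums vanish, and orthogonal projection onto such matrices leaves the left side unchanged. Since $s(a,a)=0$, Lemma 4 gives $\frac12\sum\bar qs^2\le(2+C\rho)\sum u_a^2$.

Up to $O(\epsilon^3)$, Taylor expansion gives
$$\sum_a(x_a-y_a)u_a=\Lambda+\frac12\sum_az_au_a^2,\qquad\sum_au_a^2=(2+O(\rho))m^2d.$$
As $z_a=1-O(\rho)$, we get $I(W\|W')\ge4\Lambda-C\rho m^2d+O(\epsilon^3)$. Now use (6) and Lemma 6. ∎

**Proof of Proposition 5(b).** Put $\kappa=\rho^{1/8}$, so that $\kappa\le C\eta$. Define
$$u_a=(1-2\kappa)(f_a-1),\qquad N=\{a:|u_a|>\kappa\},$$
$$v_a=u_a\mathbf 1_{a\notin N},\qquad w_a=\min(|u_a|,1),\qquad\lambda_a=\mathbf 1_{a\in N}\log(2+f_a).$$

*Step 1: consequences of the density bound.* Let $g$ be a function from cells to $[0,1]$ that vanishes on forbidden cells. Under a uniform unrestricted bijection, $\sum_{a\in\sigma}g_a$ has mean $m^{-1}\sum_ag_a$. A transposition changes this sum by at most 2, so its row-exposure martingale has increments bounded by 2.

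By Lemma 4, $P$ is at most $e^{5\rho m}$ times the unrestricted uniform law. Azuma's inequality therefore gives
$$P\Big(\sum_{a\in\sigma}g_a>\frac1m\sum_ag_a+7\sqrt\rho\,m\Big)\le e^{5\rho m-49\rho m/8}\le e^{-\sqrt m}.\tag{7}$$
Take $g_a=\mathbf 1\{p_a>\pi_a\}$. Together with Lemma 4, this gives $\sum_a(p_a-\pi_a)^+\le C\kappa^4m$. Since $\sum p_a=\sum\pi_a$, it follows that $\sum_a|u_a|\le C\kappa^4m^2$. Now (7) with $g=w$ gives
$$P\Big(\sum_{a\in\sigma}w_a>C\kappa^4m\Big)\le e^{-\sqrt m}.\tag{8}$$

Off $N$ we have $v_a^2\le C\Phi(f_a)$ and $mp_a\le C$. On $N$, both $\kappa|u_a|$ and $\kappa^2f_a\lambda_a$ are at most $C\Phi(f_a)$. Hence
$$\sum_av_a^2\le CZ,\qquad m\sum_ap_av_a^2\le CZ,\qquad m\sum_ap_a\lambda_a\le C\kappa^{-2}Z,\tag{9}$$
$$\kappa|N|\le\sum_{a\in N}|u_a|\le C\min(Z/\kappa,\ \kappa^4m^2)\le C\kappa^{3/2}m\sqrt Z.\tag{10}$$

*Step 2: a test function.* Put
$$\psi(a,b)=1+u_a+u_b+2\cdot\mathbf 1_{a,b\in N},\qquad r(a,b)=\log\frac{(1+u_a)(1+u_b)}{\psi(a,b)}.$$
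We have $1+u_a\ge2\kappa$. So $\psi\ge(1+u_a)/2>0$ when $b\notin N$, and symmetrically when $a\notin N$. On $N\times N$ we have $\psi\ge1$.

By concavity, $\log(1+u_a)\ge(1-2\kappa)\log f_a$. Thus (1) with $s=\psi$ yields
$$I(W\|W')\ge2(1-2\kappa)\Lambda-2W'(N\times N)-\sum Wr.\tag{11}$$

*Step 3: $W'(N\times N)\le C\eta Z$.* The diagonal contributes $\sum_{a\in N}p_a\le C\kappa^{-2}Z/m\le C\kappa Z$. The rest equals $q(\mathcal A)$ for a set $\mathcal A$ of at most $|N|^2$ compatible pairs. By (10), $\bar q(\mathcal A)\le C|N|^2/m^2\le C\kappa Z$. By (1) with $s=1/\kappa$, and then (5),
$$q(\mathcal A)\log(1/\kappa)\le\iota\big(q(\mathcal A),\bar q(\mathcal A)\big)+\bar q(\mathcal A)/\kappa\le CZ.$$

*Step 4: $\sum Wr\le C\kappa Z+C$.* We first check that
$$r(a,b)\le v_av_b+C\kappa(v_a^2+v_b^2)+C\kappa^{-1}(\lambda_aw_b+\lambda_bw_a).\tag{12}$$
Off $N\times N$ we have $r=\log(1+u_au_b/\psi)\le u_au_b/\psi$. Up to symmetry there are three cases.

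- If $a,b\notin N$, then $\psi=1+O(\kappa)$, which gives (12).
- If $a\in N$ and $b\notin N$, then $r\le2|u_a|w_b/(1+u_a)\le w_b/\kappa$, and $\lambda_a\ge\log2$.
- If $a,b\in N$, then $r\le\lambda_a+\lambda_b$, and $w_a,w_b\ge\kappa$.

Sum (12) against $W$. By (9), the second term contributes at most $C\kappa Z$. By (8) and (9), the third contributes at most
$$\frac C\kappa\,\mathbb E_P\Big[\sum_{a\in\sigma}\lambda_a\sum_{b\in\sigma}w_b\Big]\le C\kappa^3m\sum_ap_a\lambda_a+\frac C\kappa m^2\log(2+2m)\,e^{-\sqrt m}\le C\kappa Z+C.$$

For the first term, put $M_a=\sum_bp^a_bv_b$. The sum $\sum Wv_av_b$ differs from $\sum_ap_av_aM_a$ only through diagonal and non-switchable pairs. The difference is therefore at most $(2\rho m+1)\sum p_av_a^2\le C\rho Z$.

Since $\sum_b\pi_bu_b=0$,
$$M_a=\sum_b(p^a_b-\pi^a_b)v_b+\sum_b(\pi^a_b-\pi_b)v_b-\sum_{b\in N}\pi_bu_b.$$
We bound the three sums in absolute value.

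- The first is at most $\kappa m\sqrt{2d_a}$, by Pinsker's inequality in each row and Cauchy–Schwarz.
- The second is at most $C\rho m^{-1}\sum|v_b|+4\kappa\le C\rho\sqrt Z+4\kappa$, by Lemma 4 and (9). The term $4\kappa$ accounts for the cells in the row or column of $a$.
- The third is at most $C\kappa\sqrt Z$, by (10).

By (5) and $\sum p_a=m$, it follows that $\sum p_aM_a^2\le C\kappa^2m(Z+1)$. Cauchy–Schwarz and (9) give $|\sum p_av_aM_a|\le C\kappa(Z+1)$. This completes Step 4.

Combining (6), (11) and Lemma 6 gives $m^2R\ge2m^2d-C\eta Z-C$. ∎

## 4. Global entropy inequalities

**Proposition 7.** There is an absolute constant $\delta_0>0$ with the following property. Consider a $\delta$-sparse board of size $n$ with $\delta\le\delta_0$, and put $\eta=1/\log(1/\delta)$.

(a) $h(P)\le CnR(P)$.

(b) If $\delta\ge n^{-1/2}$ and $P\le e^{\delta n}\pi$, then $h(P)\le(1+C\eta)\frac n2R(P)+Cn^{-1/2}$.

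(c) If $P=(1+\epsilon\varphi)\pi$ as in Proposition 5(c), then $h(P)\le(1+C\eta)\frac n4R(P)+o(\epsilon^2)$.

*Proof.* Sample $\sigma\sim P$ and an independent uniform set $S$ of $m$ rows. Call $\ell=(S,\sigma|_{S^c})$ a *link* of size $m$. Conditioning $P$ and $\pi$ on the link gives laws $P_\ell$ and $\pi_\ell$ on the board $S\times\sigma(S)$, and $\pi_\ell$ is uniform. We also regard $\ell$ as the set of matchings that extend $\sigma|_{S^c}$.

Put $h_m=\mathbb E\,h(P_\ell)$, $d_m=\mathbb E\,d(P_\ell)$, $d^*=\max_md_m$ and $R=R(P)$. We have $h_1=d_1=0$ and $h_n=h(P)$. For $m\ge2$, the chain rule gives
$$h_m=h_{m-1}+d_m,\qquad\mathbb E\,d'(P_\ell)=d_{m-1},\qquad\mathbb E\,R(P_\ell)=R.\tag{13}$$
The last identity holds because $T_{ij}$ preserves the link when $i,j\in S$.

We first prove
$$d^*\le CR,\tag{14}$$
which implies (a). The difficulty is that small links need not be sparse.

Put $\theta_m=\rho_0/2+m^{-1/4}$. Call a link of size $m$ *good* if each of its rows and columns has at most $\theta_mm$ forbidden cells, and *bad* otherwise. Let $B_m=\mathbb E[h(P_\ell);\ \ell\text{ bad}]$. Fix a large absolute constant $m_0$, and take $\delta_0\le\min(\rho_0^2,1/m_0)$. Then $n\ge m_0$, $B_n=0$, and good links of size $m\ge m_0$ are $\rho_0$-sparse.

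Let $m_0\le m<n$ and $M=\min(2m,n)$. Generate the link of size $m$ inside a link of size $M$. Suppose the larger link is good, and let $P_0,\pi_0$ be the laws on it. Each of its rows and columns has at most $\theta_{2m}M$ forbidden cells; this also holds when $M=n$.

Fix any matching $\tau$ of the larger link. Given $i\in S$, the number of forbidden cells of $S\times\tau(S)$ in row $i$ is hypergeometric with mean at most $\theta_{2m}m$. The same holds for column $\tau(i)$. By Hoeffding's inequality [Ho], the smaller link is bad with probability at most $\epsilon_m=2m\exp(-\sqrt m/C)$, uniformly in $\tau$.

As in the Holley–Stroock argument [HS], each smaller link satisfies
$$P_0(\ell)h(P_\ell)=\sum_{\tau\in\ell}\iota\big(P_0(\tau),\pi_0(\tau)\big)-\iota\big(P_0(\ell),\pi_0(\ell)\big)\le\sum_{\tau\in\ell}\iota\big(P_0(\tau),\pi_0(\tau)\big).$$
The summands are nonnegative. Summing over bad $\ell$ and averaging over $S$ therefore gives at most $\epsilon_mh(P_0)$. If the larger link is bad, the same computation gives at most $h(P_0)$. Thus
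$$B_m\le\epsilon_mh_M+B_M\le2m\epsilon_md^*+B_M.$$
Iterating gives $B_m\le d^*/3$ for all $m\ge m_0$, provided $m_0$ is large enough.

For $\rho_0$ small, Proposition 5(a) gives $d\le\frac43R+\frac13d'$ on good links of size at least $m_0$. On bad links we use $d\le h$. By (13),
$$d_m\le\tfrac43R+\tfrac13d_{m-1}+B_m\le\tfrac43R+\tfrac23d^*\qquad(m>m_0).$$

There are finitely many good boards of size $m_0$, and each is connected by Lemma 4. Every finite irreducible reversible chain has a positive modified log-Sobolev constant (see [BT]). So $h\le CR$ on these boards, and
$$d_m\le h_{m_0}\le CR+\tfrac13d^*\qquad(m\le m_0).$$
The last two displays prove (14).

Now let $\rho=\sqrt\delta$. By (14), the indices $m<2\rho n$ contribute at most $C\rho nR$ to $h(P)=\sum_md_m$. For $m\ge2\rho n$, every link is $\rho$-sparse. Proposition 5(c), (13) and (14) then give $d_m\le(\frac14+C\eta)R+o(\epsilon^2)$. Summing over $m$ proves (c).

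For (b), let $m\ge2\rho n$, so that $\rho^2m\ge1$. For each $S$, the links with $P(\ell)<e^{-\delta n}\pi(\ell)$ have total $P$-probability at most $e^{-\delta n}$. On these links, $d(P_\ell)\le\log(2n)$. On all other links, $P_\ell\le e^{2\delta n}\pi_\ell\le e^{\rho m}\pi_\ell$. Proposition 5(b) gives
$$d_m\le(\tfrac12+C\eta)R+Cm^{-2}+e^{-\delta n}\log(2n).$$
Summing over $m$ proves (b). ∎

**Proof of Theorem 2(a) and (b).** Take $\delta=\Delta/n$. Part (a) is Proposition 7(a).

For $P=(1+\epsilon\varphi)\pi$ we have $h=\frac12\epsilon^2\operatorname{Var}_\pi\varphi+o(\epsilon^2)$ and $R=2\epsilon^2\mathcal E_Q(\varphi,\varphi)+o(\epsilon^2)$. So Proposition 7(c) gives the lower bound on the gap. For the upper bound, the indicator of $\{a\in\sigma\}$ has Dirichlet form at most $\pi_a/n$ and variance at least $\pi_a(1-2/n)$. ∎

## 5. Cutoff

In Sections 5 and 6 we take an arbitrary sequence of boards and starting states $\sigma_0$, with $n\to\infty$. This gives the uniformity in the theorems.

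Let $H_t=\exp(t(n-1)(Q-\mathrm{Id}))$. In this continuous-time chain each $T_{ij}$ is applied at rate $1/n$. For $t>0$ the law $PH_t$ has full support, and
$$\frac d{dt}h(PH_t)=-\frac{n-1}2R(PH_t).\tag{15}$$

The next lemma transfers results to discrete time.

**Lemma 8.** Let $1\le t=O(\log n)$. Suppose that $H_t(\sigma_0,E_n)\to0$ for every sequence of sets with $\pi(E_n)\to0$. Then, for $k=\lfloor n(t+1)\rfloor$,
$$\|Q^k(\sigma_0,\cdot)-H_{t+1}(\sigma_0,\cdot)\|_{\rm TV}\to0.$$

*Proof.* Write $Q=(\mathrm{Id}+\bar T)/2$, where $\bar T$ is the average of the $T_{ij}$. Let $k_0=\lceil(n-1)t\rceil$, and let $\xi,\xi'$ be independent Poisson variables of mean $(n-1)t/2$. Then
$$H_t=\mathbb E\,\bar T^\xi,\qquad Q^{k_0}=\mathbb E[\bar T^\xi\mid\xi+\xi'=k_0].$$
By Stirling's formula, $\max_j\mathbb P(\xi'=j)\le C\,\mathbb P(\xi+\xi'=k_0)$. Hence $Q^{k_0}\le CH_t$ entrywise.

The set where $Q^{k_0}(\sigma_0,\cdot)>n^{1/10}\pi$ has $\pi$-measure at most $n^{-1/10}$. By the hypothesis, $Q^{k_0}(\sigma_0,\cdot)$ is therefore $g\pi$ plus a measure of mass $o(1)$, where $0\le g\le n^{1/10}$.

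The spectrum of $Q$ lies in $[0,1]$. So if $l,l'\ge n/2$ and $|l-l'|\le n^{2/3}$, then
$$\|(Q^l-Q^{l'})g\|_{L^2(\pi)}\le n^{1/10}\,n^{2/3}\max_{0\le s\le1}s^{n/2}(1-s)\to0.$$
Finally, $H_{t+1}=\mathbb E\,Q^\zeta$ with $\zeta\sim\mathrm{Poi}((n-1)(t+1))$, and $|\zeta-k|\le n^{2/3}$ with probability tending to one. Take $l=k-k_0$ and $l'=\zeta-k_0$. ∎

**Proof of Theorem 2(c).** Let $\delta=\max(\Delta/n,1/\log n)$. The initial relative entropy is at most $n\log n$. By (15) and Proposition 7(a), the law $P$ at time $C\log\log n$ satisfies $h(P)\le n/\log^2n$.

Let $E$ be the set where $P>\frac12e^{\delta n}\pi$. Since $\Phi(s)\ge s(\log s-1)$, we have $P(E)\le h(P)/(\delta n-2)=o(1)$. Replace $P$ by $P(\cdot\mid E^c)$, at a cost of $o(1)$ in total variation. The new law is at most $e^{\delta n}\pi$, and $H_t$ preserves this bound.

Along its evolution, Proposition 7(b) gives
$$h'\le-\gamma(h-Cn^{-1/2}),\qquad\gamma^{-1}=1+C/\log(1/\delta).$$
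It starts with $h\le n$. After a further time $\gamma^{-1}(\log n+\log\log n)$ we therefore have $h=o(1)$. Pinsker's inequality and Lemma 8 give the upper bound.

For the lower bound, consider one step of $Q$. It proposes a move involving a given row with probability $1/n$. It misses two given rows with probability $1-\frac2n+\frac1{n(n-1)}$. After $\lfloor n(\log n-b)\rfloor$ steps, the number of rows never proposed therefore has mean and variance tending to $e^b$. These rows agree with $\sigma_0$. Under $\pi$, the expected number of agreements with $\sigma_0$ is at most 2. By the inequalities of Chebyshev and Markov, the distance to $\pi$ is at least $1-Ce^{-b}-o(1)$. ∎

## 6. The limit profile: proof of Theorem 3

Let $A$ be a large absolute constant, and put
$$t_0=A\sqrt{\log n},\qquad\epsilon=e^{-t_0},\qquad\delta=\sqrt\epsilon,\qquad t=\log n+c.$$
We prove the theorem for $\Delta=\epsilon^2n$. Below, $n$ is large and the constants $C$ do not depend on $A$.

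Construct the continuous-time chain $X_s$ from independent Poisson clocks of rate $1/n$, one for each pair $\{i,j\}$. Add a clock of rate $1/n$ for each singleton $\{i\}$, with $T_{ii}$ the identity. A ring *touches* its rows, so each row is touched at rate 1.

Let $U_s$ be the set of rows untouched by time $s$, and $V_s$ its complement. Let $\Omega_U$ be the set of matchings that agree with $\sigma_0$ on $U$, and let $\pi_U$ be its uniform law. Steps 1 and 2 show that
$$\|H_t(\sigma_0,\cdot)-\mathbb E\,\pi_{U_t}\|_{\rm TV}\to0.\tag{16}$$

### Step 1: the law at time $t_0$

Let $Y$ be the ordered product of all transpositions proposed by time $t_0$, whether or not they were accepted. Let $\chi$ be its number of cycles in $V_{t_0}$, and let $r$ be the number of rejected proposals. We claim that
$$\mathbb E(\chi+r)\le C\epsilon^2nt_0.\tag{17}$$
In any state at most $|F|\le\Delta n$ pairs are rejected, so $\mathbb Er\le\Delta t_0$.

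To bound $\chi$ we use a counting argument of Schramm [Sc]. Let $\Gamma$ be the graph of pairs that have rung. There are at most $\sqrt n$ cycles longer than $\sqrt n$. The other cycles are of two kinds.

*Cycles containing a vertex whose cycle has split at some time.* After the last such split, the cycle of that vertex only grows. So the split produced a piece of length at most $\sqrt n$ that lies inside the final cycle. Splits that produce so short a piece occur at rate at most $\sqrt n$, and each accounts for at most two final cycles. The expected number of these cycles is at most $2t_0\sqrt n$.

*Cycles containing no such vertex.* Each of these is a component of $\Gamma$. A one-point component lies in $V_{t_0}$ only if its singleton clock has rung, so there are at most $t_0$ of them in expectation. For $2\le k\le\sqrt n$, counting spanning trees bounds the expected number of components of size $k$ by
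$$\binom nkk^{k-2}\Big(\frac{t_0}n\Big)^{k-1}e^{-t_0k(n-k)/n}\le\frac n{t_0}(3t_0\epsilon)^k.$$
Summing these bounds, and using $\sqrt n\le\epsilon^2n$, proves (17).

Put $J=\epsilon^2n\log n$ and $G=\{\chi\le J,\ r\le J\}$. By (17), $\mathbb P(G)\to1$. Call $U$ *typical* if $|U|\le\epsilon n\log n$ and $\mathbb P(G\mid U_{t_0}=U)\ge\frac12$. Since $\mathbb E|U_{t_0}|=\epsilon n$, the set $U_{t_0}$ is typical with probability tending to one.

Condition on $U_{t_0}=U$ with $U$ typical, and put $m=n-|U|$. The law of $Y$ is invariant under conjugation by permutations of $U^c$. A permutation of $U^c$ with at most $J$ cycles has a centralizer of size at most $n^J$. So it has conditional probability at most $n^J/m!$.

Deleting a factor from a product of transpositions multiplies the product on the right by a transposition. Hence, on $G$, the permutations $X_{t_0}$ and $\sigma_0Y$ differ by a product of at most $J$ transpositions. There are at most $n^{2J}$ such products. Therefore
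$$\max_\sigma\mathbb P(X_{t_0}=\sigma\mid G,\ U_{t_0}=U)\le\frac{2n^{3J}}{m!}\le\frac{e^{\delta n/2}}{n!}.\tag{18}$$

### Step 2: conditional entropy after time $t_0$

Fix a path $(U_s)_{s\ge t_0}$ with $U_{t_0}$ typical. Let $\nu_s$ be the law of $X_s$ given this path and $G$, and put $h(s)=I(\nu_s\|\pi_{U_s})$. By (18), $h(t_0)\le CJ\log n$.

The process $U_s$ is a Markov chain whose jump rates do not depend on $X_s$. Given its path, $X_s$ evolves as follows.

- Between jumps of $U_s$, each pair inside $V_s$ is proposed at rate $1/n$.
- When a single row $i$ leaves $U_s$, we apply $T_{ij}$ with $j$ uniform in $V_{s-}\cup\{i\}$ and independent of the past.
- When two rows $i,j$ leave together, we apply $T_{ij}$.

These operations are averages of bijections of $\Omega$, so $\max_\sigma\nu_s(\sigma)$ does not increase. Put $m=|V_s|\ge(1-\epsilon\log n)n$. By (18), $\nu_s\le e^{\delta m}\pi_{U_s}$. The board $V_s\times\sigma_0(V_s)$ is $2\epsilon^2$-sparse, hence $\delta$-sparse. So between jumps, Proposition 7(b) gives
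$$h'(s)=-\frac1n\binom m2R(\nu_s)\le-\gamma\big(h(s)-Cn^{-1/2}\big),\qquad\gamma=1-C/t_0.\tag{19}$$

To treat the jumps, write $h(s)=\log|\Omega_{U_s}|-\mathsf S(\nu_s)$, where $\mathsf S$ is Shannon entropy.

At a two-row jump, $\mathsf S$ is unchanged. By Lemma 4, $h$ increases by at most $C\log n$.

At a one-row jump, let $m$ be the new size of $V_s$. By Lemma 4, $\log|\Omega_{U_s}|$ increases by at most $\log m+C\epsilon^2$. Put $j'=j$ if the proposal is accepted, and $j'=i$ otherwise. The new state determines $j'$, as the row matched to column $\sigma_0(i)$. It therefore also determines the old state.

Given the old state, $j'$ takes at least $m-1-2\Delta$ values with probability $1/m$ each. So $\mathsf S$ increases by at least $(1-C\epsilon^2)\log m$. Thus $h$ increases by at most $C\epsilon^2\log n$.

The mean rate of one-row jumps at time $s$ is at most $\mathbb E|U_s|=ne^{-s}$. For $s\le t$, the mean rate of two-row jumps is $n^{-1}\mathbb E\binom{|U_s|}2\le ne^{-2s}$. Integrate (19), add the jumps, and average over the path. This gives
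$$\mathbb E[h(t);\,U_{t_0}\text{ typical}]\le\frac C{\sqrt n}+Ce^{(1-\gamma)t}\log n\,\Big[Je^{t_0-t}+\int_{t_0}^te^{s-t}\big(\epsilon^2ne^{-s}+ne^{-2s}\big)\,ds\Big].$$
The bracket is $O_c(\epsilon\log n)$, and $(1-\gamma)t\le C\sqrt{\log n}/A$. Since $\epsilon=e^{-A\sqrt{\log n}}$, the right side tends to zero once $A^2>C$.

Given $U_{t_0}$, the event $G$ is independent of the later path. Removing the conditioning on $G$ therefore costs at most $\mathbb P(G^c)$ in total variation on average. Pinsker's inequality now proves (16).

### Step 3: the distance of the mixture from $\pi$

Put $\theta=e^{-c}$, and write $(z)_k$ for the falling factorial. For fixed $k$,
$$\mathbb E(|U_t|)_k=(n)_k\exp\Big(-tk+\frac tn\binom k2\Big)\to\theta^k.$$
So $|U_t|$ converges in law to $\mathrm{Poi}(\theta)$. Given its size, $U_t$ is uniform.

Let $\mathsf a(\sigma)$ be the number of rows on which $\sigma$ agrees with $\sigma_0$. For fixed $k$, repeated use of Lemma 4 gives $\pi(\Omega_U)=(1+o(1))n^{-k}$, uniformly over $|U|=k$. Hence, under $\pi$, the variable $\mathsf a$ converges to $\mathrm{Poi}(1)$ in law and with all moments. Also, the density of $\mathbb E[\pi_{U_t}\mid|U_t|=k]$ with respect to $\pi$ is
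$$(1+o(1))\,n^k\binom{\mathsf a}k\Big/\binom nk=(1+o(1))(\mathsf a)_k.\tag{20}$$

Use the identity $\|\nu-\pi\|_{\rm TV}=1-\mathbb E_\pi\min(1,d\nu/d\pi)$. Dropping the terms with $k>k_0$ from the mixture changes the right side by at most $\mathbb P(|U_t|>k_0)$. Let $n\to\infty$ and then $k_0\to\infty$. We have
$$\sum_{k\ge0}e^{-\theta}\frac{\theta^k}{k!}(z)_k=e^{-\theta}(1+\theta)^z,$$
which is the density of $\mathrm{Poi}(1+\theta)$ with respect to $\mathrm{Poi}(1)$. With (16), this gives
$$\|H_t(\sigma_0,\cdot)-\pi\|_{\rm TV}\to\|\mathrm{Poi}(1+\theta)-\mathrm{Poi}(1)\|_{\rm TV}.$$

For each fixed $k$, the densities (20) are bounded in $L^2(\pi)$. Since $|U_t|$ is tight, (16) shows that the hypothesis of Lemma 8 holds for every fixed $c$. Applying that lemma at time $\log n+c-1$ proves Theorem 3. ∎

## 7. The comparison constant: proof of Theorem 1

In this section $p,a,b$ denote points of $[n]$. Let $L_k\subset S_n$ be the set of permutations with exactly $k$ fixed points, so $L_0=D_n$. Let $c_2(\sigma)$ be the number of 2-cycles of $\sigma$.

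Put $G_k=\int_0^1e^s(1-s)^k\,ds$. This sequence is bounded, with $G_0=e-1$ and $G_k=kG_{k-1}-1$ for $k\ge1$. It follows that
$$G_k+(G_k-G_{k+1})+k(G_k-G_{k-1})=e\,\mathbf 1_{k=0}.\tag{21}$$
Define
$$\mathcal J(\phi)=\sum_{k\ge0}\frac{\phi_k^2+(\phi_{k+1}-\phi_k)^2}{k!}.$$
Multiplying (21) by $G_k/k!$ and summing gives $\mathcal J(G)=eG_0$. Thus $\mathcal J(G/G_0)=e/(e-1)$.

### Upper bound

For $g$ on $S_n$, let $\mathcal D(g)=\frac1n\sum(g(\sigma)-g(\tau))^2$, where the sum is over the unordered edges of the transposition graph. For $g$ on $L_k$, let $\mathcal D_k(g)$ be the same sum over edges inside $L_k$, and let $\|g\|^2=\sum_{L_k}g^2$. Then
$$\mathcal E_K(g,g)=\frac{\mathcal D(g)}{(n-1)\,n!},\qquad\mathcal E_Q(f,f)=\frac{\mathcal D_0(f)}{(n-1)|D_n|}.$$

We may assume that $f$ has mean zero and $\mathcal D_0(f)=1$. By Theorem 2(b), $\|f\|^2\le1+o(1)$. Fix a finitely supported sequence $\phi$ with $\phi_0=1$. We will construct an extension with
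$$\mathcal D(\hat f)\le\mathcal J(\phi)+o(1),\tag{22}$$
uniformly in $f$. Since $|D_n|/n!\to1/e$, taking for $\phi$ longer and longer truncations of $G/G_0$ then gives $\limsup A_n\le1/(e-1)$. In the rest of this subsection $k$ is bounded, and implied constants may depend on $\phi$.

Let $\tau\in L_k$, let $p$ be a fixed point of $\tau$, and let $a$ be a non-fixed point. Then $\tau^{p,a}=(p\,a)\circ\tau\in L_{k-1}$ is obtained by inserting $p$ just before $a$ in its cycle. The pair $(\tau^{p,a},p)$ determines $a$ and $\tau$. The edges of the transposition graph are of three types:

- edges inside a level, whose endpoints have the same fixed points;
- insertions $\{\tau,\tau^{p,a}\}$;
- edges that join two fixed points into a 2-cycle.

Following Smith, let $f_k(\tau)$ be the average of $f$ over all derangements obtained by inserting the fixed points of $\tau$ into its nontrivial cycles. For any order of insertion, each such derangement arises exactly once. So $f_0=f$, and for every fixed point $p$ of $\tau\in L_k$,
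$$f_k(\tau)=\frac1{n-k}\sum_af_{k-1}(\tau^{p,a}).\tag{23}$$

Average (23) over $p$ and apply Jensen's inequality. Each vertex or edge inside $L_{k-1}$ arises from at most one vertex or edge inside $L_k$ for each $p$. So passing from $k-1$ to $k$ multiplies both $\|f_k\|^2$ and $\mathcal D_k(f_k)$ by at most $n/(k(n-k))$. Therefore
$$\|f_k\|^2\le\frac1{k!}+o(1),\qquad\mathcal D_k(f_k)\le\frac1{k!}+o(1).\tag{24}$$

We need two more estimates:
$$\sum_{\tau\in L_k}\sum_{p,a}\big(f_{k-1}(\tau^{p,a})-f_k(\tau)\big)^2=O(1),\qquad\sum_{\sigma\in L_k}c_2(\sigma)f_k(\sigma)^2=O(1).\tag{25}$$

By (23), the first sum equals
$$\frac1{2(n-k)}\sum_{\tau,p}\sum_{a\ne b}\big(f_{k-1}(\tau^{p,a})-f_{k-1}(\tau^{p,b})\big)^2.$$
The terms with $b=\tau(a)$ contribute $O(\|f_{k-1}\|^2)$. For the other terms,
$$\tau^{p,a},\qquad\omega=(a\,b)\circ\tau^{p,a},\qquad(p\,a)\circ\omega=\tau^{p,b}$$
is a path inside $L_{k-1}$. Each directed edge is the first or the second step of $O(1)$ such paths, because $\tau^{p,a}(p)=a$ and $\omega(p)=b$. So these terms contribute $O(\mathcal D_{k-1}(f_{k-1}))$.

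For the second sum, let $p$ lie in a 2-cycle of $\sigma$, and let $a$ be a non-fixed point outside that cycle. Then $\omega=(p\,a)\circ\sigma\in L_k$ and $a=\omega^2(p)$. Average the inequality
$$f_k(\sigma)^2\le2(f_k(\sigma)-f_k(\omega))^2+2f_k(\omega)^2$$
over the $n-k-2$ choices of $a$, and sum over $(\sigma,p)$. Each directed edge occurs at most twice, and each $\omega$ at most $n$ times. The result is $O(\mathcal D_k(f_k)+\|f_k\|^2)$. This proves (25).

Define $\hat f=\phi_kf_k$ on $L_k$, with $\hat f=0$ where $\phi_k=0$. The three types of edges contribute to $\mathcal D(\hat f)$ as follows.

- By (24), edges inside $L_k$ contribute at most $\phi_k^2/k!+o(1)$.
- For edges between $L_k$ and $L_{k-1}$, expand the square around $f_k(\tau)$. The cross term vanishes by (23). By (24) and (25), these edges contribute
$$\frac{k(n-k)}n(\phi_k-\phi_{k-1})^2\|f_k\|^2+O(1/n)\le\frac{(\phi_k-\phi_{k-1})^2}{(k-1)!}+o(1).$$
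- By (24) and (25), edges between $L_k$ and $L_{k+2}$ contribute
$$O(1/n)\cdot\Big(\sum_{L_k}c_2f_k^2+\|f_{k+2}\|^2\Big)=o(1).$$

Adding these proves (22).

### Lower bound

Let $\mathcal L=(n-1)(K-\mathrm{Id})$, and take inner products in $L^2(\mu)$. Choose $s:[n]\to\{-1,0,1\}$ with $s(1)=0$, $\sum_is(i)=0$ and at most two zeros. Put $w(\sigma)=s(\sigma(1))$ and $f=w|_{D_n}$.

Then $\mathcal Lw=-w$. Under $\pi$, the value $\sigma(1)$ is uniform on $\{2,\dots,n\}$, so $\mathbb E_\pi f=0$ and $\mathbb E_\pi f^2\to1$. Also
$$(n-1)\mathcal E_Q(f,f)\le\frac1{2n}\,\mathbb E_\pi\sum_j\big(s(\sigma(1))-s(\sigma(j))\big)^2\le1.\tag{26}$$

Let $z=z(\sigma)$ be the number of fixed points, and put $g=w\,G_z$. The numbers of transpositions that change $z$ by $+1,+2,-1,-2$ are $n-z-2c_2$, $c_2$, $z(n-z)$ and $\binom z2$ respectively. Therefore
$$\mathcal LG_z=(G_{z+1}-G_z)+z(G_{z-1}-G_z)+O\big((z^2+c_2)/n\big).$$
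Unless $\sigma(1)=1$, at most $z+2$ transpositions change both $w$ and $z$. Under $\mu$, the event $\sigma(1)=1$ has probability $1/n$, and $z$ and $c_2$ have bounded moments of every order. The product rule and (21) now give
$$-\mathcal Lg=e\,w\mathbf 1_{D_n}+o(1)\quad\text{in }L^2(\mu).$$
In particular, $\langle g,-\mathcal Lg\rangle\to G_0=e-1$.

Let $\hat f$ be any extension of $f$, and put $B=\langle\hat f,-\mathcal L\hat f\rangle=(n-1)\mathcal E_K(\hat f,\hat f)$. Theorem 2(b) with $F=\emptyset$ gives $\operatorname{Var}_\mu\hat f\le2B$ for large $n$. Both $\mathcal Lg$ and $w\mathbf 1_{D_n}$ have mean zero, so
$$\langle\hat f,-\mathcal Lg\rangle=\langle\hat f-\mathbb E_\mu\hat f,-\mathcal Lg\rangle=1+o(1)+o(\sqrt B).$$
By Cauchy–Schwarz for the Dirichlet form, the left side is at most $\sqrt{B(e-1+o(1))}$. Hence $B\ge1/(e-1)-o(1)$. Together with (26), this gives $\liminf A_n\ge1/(e-1)$. ∎
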